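\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}{Construction}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}

\title{\textbf{Helical templates, grid braids, and tetrahedrally\\
close-packed triangulations of all closed 3-manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove that every closed $3$-manifold, orientable or not, has a
triangulation in which all edges have degree five or six, and no triangle
has two edges of degree six. This answers Sullivan's question on
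tetrahedrally close-packed (Frank--Kasper) triangulations. It improves the
theorem of Brady, McCammond and Meier, which gives the degrees four, five
and six for orientable manifolds.

Only three of the four Frank--Kasper vertex types are needed, and any link
can be prescribed as a union of components of the graph of edges of degree
six. The proof resembles the grid-and-template method that Schwartz and
Ziegler developed for cubical polytopes.
\end{abstract}

\noindent\textbf{Keywords:} Frank--Kasper phases, edge degrees, templates,
closed braids, Dehn surgery\\
\textbf{MSC 2020:} 57Q15, 57K30, 52B70, 52C22

\section{Introduction}

A triangulation of a $3$-manifold is \emph{tetrahedrally close-packed}
(TCP) if each edge has degree five or six, that is, lies in five or six
tetrahedra, and if no triangle has two edges of degree six.

Frank \& Kasper \cite{FK} showed that such triangulations describe a large
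family of alloys, and that they admit only four types of vertex links. Their
duals are foams, among them that of Weaire \& Phelan \cite{WP}. Sullivan
raised the question whether these very tight local rules restrict the
topology at all: \emph{Does every closed $3$-manifold have a TCP
triangulation?} For background, and for examples on the $3$-torus and on
other special manifolds, see \cite{Sullivan,LSS,DDD,Frick}.

The general results that we know of allow more local freedom, and they
concern orientable manifolds. Cooper \& Thurston \cite{CT} triangulated all
closed orientable $3$-manifolds with five types of vertex links. Walker and
Frick lowered this number to three (see \cite{Frick}). The closest result is
due to Brady, McCammond \& Meier \cite{BMM}, who achieved edge degrees in
$\{4,5,6\}$. To our knowledge it has been open whether the degree $4$ can be
avoided, even without the condition on triangles.

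Our approach shares its use of grids and templates with the work of Schwartz \& Ziegler \cite{SZ} on cubical
polytopes with prescribed dual manifolds. They first move the topological
datum into the cubic grid. Then they insert templates with standardized
boundaries, several of which are products of a planar pattern with a fixed
subdivision of an interval. We do something similar, with a closed braid in place of
an immersed surface, and with a crystal in place of the pile of cubes.
Convexity is not at issue here, so their lifting functions are not needed.
The main new ingredient is a helical template, which turns the products into
twisted products.

The results are as follows.
\begin{itemize}
\item Every tiling of the plane by triangles, squares and pentagons that
satisfies a simple vertex condition yields TCP triangulations of $\R^3$
(Section~\ref{sec:templates}).
\item With these one can braid the atom chains of the crystal, and perform
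any integral surgery along them (Section~\ref{sec:modify}).
\item Every closed $3$-manifold has a TCP triangulation, and a given link
can be made a union of components of its graph of edges of degree six
(Theorem~\ref{thm:main}).
\item Thus every closed $3$-manifold is tiled by combinatorial copies of the
three smallest fullerenes (Section~\ref{sec:consequences}).
\end{itemize}

\section{Basics}

Triangulations are simplicial complexes, and links are tame. A \emph{closed}
manifold is compact and has no boundary; we may assume that it is connected.

\subsection{TCP triangulations}

Edges of degree six are called \emph{major}, and they form the \emph{major
skeleton}. A vertex of a TCP triangulation lies on $0$, $2$, $3$ or $4$
major edges, and this number determines its vertex link \cite{FK}. The four
types are named $Z_{12},Z_{14},Z_{15},Z_{16}$ after the number of neighbors.
We call a TCP triangulation \emph{good} if $Z_{16}$ does not occur.

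\subsection{The A15 crystal}

The \emph{crystal} $\A$ is the Delaunay subdivision of the point set
\[
4\Z^3+\{(0,0,0),\ (2,2,2),\ (\pm1,0,2),\ (2,\pm1,0),\ (0,2,\pm1)\}.
\]
This is the classical A15 structure. It is invariant under $4\Z^3$, under
sign changes and cyclic permutations of the coordinates, and under
$(x,y,z)\mapsto(y+2,x+2,z+2)$. It is a good triangulation whose edges are
shorter than~$3$; this will be confirmed in Section~\ref{sec:templates}.

The points of $(0,2)+4\Z^2$ are the \emph{sites} of the $(x,y)$-plane. They
are the vertices of a tiling by squares of side~$4$, the \emph{grid}. The
vertical line over a site is a \emph{chain}. It consists of major edges, and
it is a component of the major skeleton. The cyclic symmetry gives a grid
perpendicular to each of the other two axes as well.

\begin{lemma}[Gluing]\label{lem:glue}
Suppose that each of two good triangulations contains a separating thickened
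torus. Suppose that both thickened tori are identified, together with the
traces of the simplices, with the same region $C$ in a quotient of $\A$, and
that the boundary tori of $C$ have distance at least~$12$. Then gluing one
side of the first triangulation to the opposite side of the second, with
overlap $C$, yields a good triangulation.
\end{lemma}

\begin{proof}
Every simplex that meets the middle torus of $C$ lies in $C$. Hence each
closed vertex star of the result is a closed vertex star of one of the two
given triangulations.
\end{proof}

\subsection{From 3-manifolds to closed braids}

An \emph{integral surgery} along an orientation-preserving knot replaces a
solid torus neighborhood by a solid torus whose meridian crosses the old
meridian once. Every closed orientable $3$-manifold arises from $S^3$ by
integral surgery on a link \cite{Wallace,Li62}. Every non-orientable one
arises in this way from the twisted $S^2$-bundle over $S^1$ \cite{Li63}.
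Surgeries can be reversed and composed. So any two closed $3$-manifolds that
are both orientable, or both non-orientable, are related by integral surgery
on a link.

A \emph{closed braid} in $F\times S^1$ is a link along which the coordinate
$t\in S^1$ increases strictly. The next lemma rests on Alexander's braiding
trick, which is well known for open books (compare \cite{Skora}). We give the
argument, since we need non-orientable pages.

\begin{lemma}\label{lem:braid}
Let $J$ be a link in a closed $3$-manifold $M$. Let $F$ be the torus if $M$
is orientable, and the Klein bottle otherwise. Then there is a closed braid
$K\sqcup J'$ in $F\times S^1$, with all components of $K$
orientation-preserving, such that an integral surgery on $K$ turns
$(F\times S^1,J')$ into $(M,J)$.
\end{lemma}

\begin{proof}
Let $F_0$ be $F$ with an open disc around a point $p$ removed. The manifold
\[
M_0:=(F_0\times S^1)\cup(\partial F_0\times D^2)
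\]
arises from $F\times S^1$ by integral surgery on $\{p\}\times S^1$. It is
orientable if and only if $M$ is, so $M$ arises by integral surgery on a link
$K_0\subset M_0$. Moving $J$ off the surgery tori gives a link
$J'\subset M_0\setminus K_0$. Orient $\Lambda:=K_0\cup J'$ and move it into
the interior of $F_0\times S^1$.

Two disjoint arcs cut $F_0$ into a disc. After a small isotopy, $\Lambda$
crosses the annuli over these arcs in finitely many points, and $t$ increases
near these points. Hence there is a disc $D\subset F_0$, meeting
$\partial F_0$ in one arc $\alpha$, such that $t$ increases along $\Lambda$
except over the interior of $D$. Identify
$B:=(D\times S^1)\cup(\alpha\times D^2)$ with a round solid cylinder, in such
a way that $t$ is the angle about its axis. Make $\Lambda\cap B$ polygonal
and generic.

Alexander's procedure \cite{Alexander}, \cite[Sect.~2.1]{Birman} replaces
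each edge on which $t$ decreases by a sawtooth on which $t$ increases, and
keeps the other edges. The isotopy moves across triangles whose tips lie just
beyond the axis, so it can be performed within the convex set $B$. Finally,
push the link radially out of $\partial F_0\times D^2$. Now $\Lambda$ is a
closed braid in $F_0\times S^1$, and we put
$K:=K_0\cup(\{p\}\times S^1)$.
\end{proof}

\section{Triangulations over tilings}\label{sec:templates}

Layered TCP structures over tilings by squares and triangles are classical
\cite{FK,Sullivan}. We describe them in a form that also admits pentagons.

\subsection{Signed tilings}

\begin{definition}
A \emph{signed tiling} $T$ is a locally finite regular cell decomposition of
a surface $S\cong\R^2$ into triangles, squares (that is, quadrangles), and
finitely many pentagons, with a sign $\sigma(f)=\pm1$ for each pentagon~$f$.
Two tiles may share at most one edge. At every vertex we require
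\begin{equation}\label{eq:vertex}
2\cdot\#\text{triangles}+3\cdot\#\text{squares}+3\cdot\#\text{pentagons}
\ \in\ \{10,12\}.
\end{equation}
A square is \emph{flat} if it touches neither a triangle nor a pentagon.
\end{definition}

We draw a graph $G$ on $S$ as in Figure~\ref{fig:tiles}, and call its
vertices \emph{nodes}. There is a node of degree two at the midpoint of each
edge of $T$. A triangle has a central node, joined to its three midpoints. A
square or pentagon contains a $4$-cycle or $5$-cycle, respectively, whose
nodes are joined to the midpoints. This cycle bounds the \emph{core} of the
tile. Each other face of $G$ contains one vertex of $T$, and its length is
the sum in~\eqref{eq:vertex}. We give each square the Euclidean metric of
side~$4$, with its inner nodes halfway between the center and the midpoints.

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=.9]
\begin{scope}
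\draw (90:1.3)--(210:1.3)--(330:1.3)--cycle;
\foreach \a in {30,150,270}{
 \draw[very thick] (0,0)--(\a:.65);
 \filldraw[fill=white] (\a:.65) circle (2pt);}
\fill (0,0) circle (2pt);
\end{scope}
\begin{scope}[xshift=3cm]
\draw (-1,-1) rectangle (1,1);
\foreach \a in {0,90,180,270}{
 \draw[very thick] (\a:1)--(\a:.5)--(\a+90:.5);
 \fill (\a:.5) circle (2pt);
 \filldraw[fill=white] (\a:1) circle (2pt);}
\end{scope}
\begin{scope}[xshift=6.2cm]
\foreach \a in {54,126,198,270,342}{
 \draw (\a-36:1.36)--(\a+36:1.36);
 \draw[very thick] (\a:1.1)--(\a:.6)--(\a+72:.6);
 \fill (\a:.6) circle (2pt);
 \filldraw[fill=white] (\a:1.1) circle (2pt);}
\end{scope}
\begin{scope}[xshift=11cm,scale=.7]
\draw (-2,-2) rectangle (2,2);
\foreach \a in {0,90,180,270}{
 \draw[rotate=\a] (2,-1)--(-30:1.2) (2,0)--(0:1.2) (2,1)--(30:1.2)
   (-30:1.2)--(0:1.2)--(30:1.2)--(60:1.2);}
\end{scope}
\end{tikzpicture}
\caption{The graph $G$ in the three kinds of tiles. On the right, the ring
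of Section~\ref{sec:plugs}.}\label{fig:tiles}
\end{figure}

\subsection{Heights and atoms}

Identify $S$ with the complex plane, and choose a point $c_f$ inside the core
of each pentagon $f$. The \emph{height} on $S\times\R$ is the multivalued
function
\[
h(p,s):=s+\psi(p),\qquad
\psi(p):=\frac1\pi\sum_f\sigma(f)\arg(p-c_f).
\]
Along a counterclockwise simple loop it grows by twice the sum of the
enclosed signs. In particular, its branches differ by even integers.

We now specify the \emph{atoms}, which will be the vertices of the
triangulation. Over a vertex of $T$, the atoms are the points of odd integer
height. For the nodes, fix a base node and a branch of $h$ there. Continue
this branch along a path with $m$ edges in $G$ to a node~$r$. The atoms over
$r$ are the points whose height lies in $2m+4\Z$. This does not depend on the
path, because the pentagonal cores are exactly the faces of odd length.

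We write $r(h)$ for the atom of height $h$ over $r$, with respect to a local
branch. The heights over adjacent nodes differ by $2$ modulo~$4$.

\subsection{The four templates}

\begin{construction}[Triangulation over a tiling]\label{con:X}
\leavevmode
\begin{description}
\item[Input:] A signed tiling $T$.
\item[Output:] A simplicial complex $\X(T)$ on the set of atoms.
\end{description}
The tetrahedra are listed below. Here $h$ takes all values for which the
atoms exist, and the signs $\pm$ within one tetrahedron agree.
\begin{enumerate}
\item[(N)] For a node $r$ with three neighbors $r_1,r_2,r_3$, take
$\{r_1(h),r_2(h),r_3(h),r(h\pm2)\}$.
\item[(V)] For a vertex $v$ of $T$, with surrounding cycle
$r_0,\dots,r_{2k-1}$ in $G$ and $k\in\{5,6\}$, take for each $j$
\begin{align*}
&\{r_{j-1}(h),\ r_{j+1}(h),\ v(h-1),\ v(h+1)\},\\
&\{r_{j-1}(h),\ r_{j+1}(h),\ r_j(h\pm2),\ v(h\pm1)\}.
\end{align*}
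\item[(S)] For a square core $r_0,\dots,r_3$, take
$\{r_0(h),r_2(h),r_1(h\pm2),r_3(h\pm2)\}$.
\item[(P)] For a pentagonal core of sign $\sigma$, number the nodes
counterclockwise by $j\in\Z$ and continue the height along them. For a
suitable branch the atoms are the $r_j(h)$ with $h\equiv2j\bmod4$, subject to
$r_{j+5}(h+2\sigma)=r_j(h)$. Thus
\[
p_i:=r_j(h),\qquad i=(2j-5\sigma h)/4,
\]
numbers these atoms bijectively by $i\in\Z$. Take the tetrahedra
$\{p_i,p_{i+1},p_{i+2},p_{i+3}\}$.
\end{enumerate}
\end{construction}

Template (P) is the Boerdijk--Coxeter helix \cite{Coxeter}. It serves here as
the core of a line defect that combines a rotation with a translation, a
\emph{dispiration} in the sense of Harris \cite{Harris}.

\begin{lemma}\label{lem:A15}
If $T$ is the grid, then $\X(T)=\A$, with $z=h$ or $z=h+2$.
\end{lemma}

\begin{proof}
Consider the square $[0,4]\times[-2,2]$. Let the atoms over the midpoint
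$(0,0)$ have $z\equiv0\bmod4$. Then those over $(1,0),(2,1),(2,2)$ have
$z\equiv2,0,2$, and so on. Thus the atoms are the vertices of $\A$.

Modulo $4\Z^3$ there are $8$ tetrahedra of type (N), $36$ of type (V), and
$2$ of type (S). Under the symmetries of $\A$, these are $6$, $24$ and $16$
copies, respectively, of the following tetrahedra.
\[
\begin{array}{l|c|c}
\text{vertices}&\text{circumcenter}&\text{volume}\\ \hline
(2,\pm1,0),\ (1,0,2),\ (3,0,2)&(2,0,1)&4/3\\
(0,2,\pm1),\ (0,0,0),\ (2,1,0)&(5/8,5/4,0)&4/3\\
(0,0,0),\ (1,0,2),\ (2,1,0),\ (0,2,1)&(5/6,5/6,5/6)&3/2
\end{array}
\]
Their closed circumballs contain no further atoms, so they are Delaunay
cells. The volumes add up to $8+32+24=4^3$, so there are no other cells.
\end{proof}

\subsection{Correctness}

\begin{proposition}[Topological type]\label{prop:type}
The complex $\X(T)$ can be realized as a triangulation of $S\times\R$ that is
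invariant under $s\mapsto s+4$, and that coincides with $\A$ over each flat
square, in the coordinates $(p,h)$ or $(p,h+2)$.
\end{proposition}

\begin{proof}
All choices below are made periodically. The wall $G\times\R$ cuts
$S\times\R$ into solid cylinders, one over each face of $G$. Divide the strip
over each edge of $G$ by the zigzag through its atoms. This yields triangles
$\{r(h-2),r(h+2),r'(h)\}$, which we call \emph{fins}. Halve each fin by its
median at height~$h$. Seen from a face with boundary cycle $(r_j)$, the
halves pair up to form the triangles
\begin{equation}\label{eq:wall}
\{r_{j-1}(h),\ r_{j+1}(h),\ r_j(h\pm2)\}.
\end{equation}
At a node of degree two, both adjacent faces see the same triangles.

At a node $r$ of degree three, three fins meet along the segment from
$r(h-2)$ to $r(h+2)$. From each of the three adjacent solid cylinders split
off a thin tetrahedron that has two of these fins as faces. The three
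tetrahedra form a bipyramid, which we divide along its equator into two
tetrahedra of type (N). Inside a square we take these bipyramids to be the
rectilinear ones of Lemma~\ref{lem:A15}, and then the tetrahedra (S) fill the
rest of the cylinder over the core.

Over every other face there remains a solid cylinder whose boundary is
triangulated by~\eqref{eq:wall}. The tetrahedra (V) form a solid cylinder
with this boundary. Indeed, they arise from a stack of $k$-gonal antiprisms
by coning each from its center, and then triangulating the bipyramid over
each $k$-gon around its axis. The helix (P) is also a solid cylinder. Its
boundary triangles are $\{p_i,p_{i+1},p_{i-2}\}$ and
$\{p_i,p_{i+1},p_{i+3}\}$, and by the formula for $i$ these are exactly the
triangles~\eqref{eq:wall}.

A periodic homeomorphism between the boundaries of two solid cylinders
extends periodically, since on the quotient solid tori it preserves the
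meridian. So the templates (V) and (P) can be inserted. At a vertex that lies
in four squares we use the rectilinear filling from $\A$.

Finally, the faces of $G$ are bounded by simple cycles, and the square cores
are its only cycles of length at most four. Hence distinct edges of our
drawing have distinct pairs of ends. The list of templates shows the same
for the vertex sets of triangles and tetrahedra.
\end{proof}

\begin{proposition}[Edge degrees]\label{prop:degrees}
The triangulation $\X(T)$ is good. So is its quotient $\X_\ell(T)$ by
$s\mapsto s+4\ell$, for every integer $\ell\ge2$.
\end{proposition}

\begin{proof}
There are four kinds of edges.

\emph{Axis edges} $v(h-1)v(h+1)$ have degree $k\in\{5,6\}$.

\emph{Spokes} $v(h\pm1)r_j(h)$ lie in two tetrahedra from the first line of
(V), and in three from the second. They have degree five.

\emph{Horizontal edges} $r'(h)r''(h)$ come from paths $r',r,r''$ in $G$. If
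$r$ has degree three, then (N) contributes two tetrahedra. A face of $G$ with
the corner $r',r,r''$ contributes three if its template is (V) or (P). So the
degree is $3+3=6$ if $r$ has degree two, and otherwise it is $2+3=5$. The
only exception is a diagonal of a square core. It comes from two paths and
lies in two tetrahedra (S), so its degree is $2+2+2=6$.

\emph{Oblique edges} $r(h)r'(h+2)$ come from edges $rr'$ of $G$. Each end of
degree three contributes one tetrahedron (N). Each adjacent face contributes
two tetrahedra for (V), and one for (S). Template (P) contributes two for an
edge $p_ip_{i+2}$, and one for an edge $p_ip_{i+3}$. If $rr'$ is not a side
of a core, the degree is $1+2+2=5$. If it is, the degree is $2+2+1=5$, except
that the edges $p_ip_{i+2}$ have degree six.

Next we check that the major edges of each tetrahedron are disjoint. In (S)
they are the two diagonals, and in (P) they are $p_ip_{i+2}$ and
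$p_{i+1}p_{i+3}$. In the first line of (V), only the axis edge and the
horizontal edge can be major. In the second line there is at most one major
edge: the horizontal one if $r_j$ has degree two, and otherwise possibly one
oblique edge over a side of a core. A tetrahedron (N) has no major edge if
$r$ lies in a triangle, and exactly one otherwise. So $\X(T)$ is TCP.

The number of major edges at an atom is $0$ or $2$ over a vertex of $T$, and
$0$ over a midpoint. It is $2$ over an inner node of a square, and $3$ over
an inner node of a triangle or pentagon. Thus $Z_{16}$ does not occur.

Two atoms of a closed vertex star that lie over the same point of $S$ have
distance at most~$4$. Hence $\X_\ell(T)$ is a simplicial complex with the
same vertex stars.
\end{proof}

\section{Modifying the crystal}\label{sec:modify}

\subsection{Caps and plugs}\label{sec:plugs}

The \emph{cap} of perimeter $6m$ is the regular hexagon of side $m$, tiled by
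unit triangles. Its boundary vertices lie in two or three triangles. So
\eqref{eq:vertex} holds if we glue it to a boundary cycle of length $6m$ at
whose vertices two squares or pentagons meet.

Remove a block of $4\times4$ squares from the grid. Line the hole with the
\emph{ring} of twelve tiles shown in Figure~\ref{fig:tiles}: a pentagon on
the two edges at each corner of the hole, and a square on each of the other
eight edges. The inner boundary of the ring has length~$12$. We obtain a
\emph{plug} by closing it with a cap. We obtain a \emph{tall plug} by first
attaching a cylinder made of six rows of twelve squares, and then a cap. In
both cases \eqref{eq:vertex} holds everywhere.

The \emph{charge} of a plug is the sum of its four signs. We use the charges
$0$ and $\pm2$. For each plug we reserve the concentric $6\times6$ block, so
that the squares outside this block remain flat.

A \emph{crystal tube} of length $\ell\ge2$ in a triangulated manifold is a
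solid torus that is identified, together with the traces of the simplices,
with the part $R\times(\R/4\ell\Z)$ of a quotient of $\A$. Here $R$ is a
rectangle in the grid perpendicular to one of the three axes. The \emph{rim}
of $R$ consists of its four outermost layers of squares.

\begin{lemma}[Replacement]\label{lem:replace}
Consider a crystal tube in a good triangulation. Let $T$ arise from the grid
by inserting plugs of total charge zero, in non-overlapping $6\times6$ blocks
of $R$ off the rim. Then replacing the tube by the corresponding part of
$\X_\ell(T)$ yields a good triangulation of the same manifold.
\end{lemma}

\begin{proof}
We draw the plugs inside their blocks, so that the modified disc is again
$R$. As the total charge is zero, $\psi$ has a single-valued branch on the
rim. After adding $0$ or $2$ to it, the coordinates $(p,s+\psi(p))$ identify
$\X(T)$ with $\A$ over the rim. Extend this function to a continuous function
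$\widetilde\psi$ on $R$. Then $(p,s)\mapsto(p,s+\widetilde\psi(p))$ is a
homeomorphism from the new solid torus to the old one, and it matches the
triangulations over the rim. Now apply Lemma~\ref{lem:glue}.
\end{proof}

\subsection{Slides}

The first modification displaces the chains that pass through a horizontal
tube. We state it for the $x$-direction; the $y$-direction is analogous.

\begin{construction}[Slide]\label{con:slide}
\leavevmode
\begin{description}
\item[Input:] An integer $b$, and a crystal tube in the $x$-direction in a
good triangulation. Its cross section $R$ is $37$ squares wide in $y$, and
$6|b|+8$ squares high in $z$.
\item[Output:] A good triangulation of the same manifold, changed only inside
the tube. Over the \emph{corridor}, which consists of the middle $17$ columns
of $R$, it is the image of $\A$ under a shear
\[
(x,y,z)\longmapsto(x+\varphi(y,z),\,y,\,z),
\]
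where $\varphi$ is continuous, $\varphi=0$ near the bottom, and $\varphi=4b$
near the top.
\end{description}
On each side of the corridor there is room for $|b|$ blocks of size
$6\times6$ off the rim. Insert plugs of charge $2$ on one side and plugs of
charge $-2$ on the other, and apply Lemma~\ref{lem:replace}.
\end{construction}

\begin{proof}[Proof of correctness]
The corridor is simply connected and consists of flat squares. Let $\psi'$ be
the continuation of $\psi$ from the bottom of the rim to the corridor. In the
coordinates $(p,s+\psi'(p))$ the triangulation over the corridor is~$\A$. So
we get the stated shear with $\varphi=\widetilde\psi-\psi'$, and $\varphi$
vanishes near the bottom. A loop that runs up the corridor and returns through
one side of the rim encloses signs with sum $\pm2|b|$. Hence
$\varphi=\pm4|b|$ near the top. Exchanging the charges of the two sides if
necessary, we get $4b$.
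\end{proof}

\subsection{Surgeries}

The second modification glues two complexes $\X_\ell(T)$ whose fibers point
in different directions. This is possible because of the cyclic symmetry
of~$\A$.

\begin{construction}[Integral surgery]\label{con:surgery}
\leavevmode
\begin{description}
\item[Input:] An integer $n$, and a crystal tube in the $z$-direction in a
good triangulation. It has a cross section of $14\times14$ squares, and its
length $\ell\ge12$ is divisible by~$6$. Let $\mu$ be its meridian and
$\lambda$ its vertical longitude.
\item[Output:] A good triangulation of the manifold obtained by surgery with
the new meridian $\lambda+n\mu$. It is unchanged outside the tube.
\end{description}
\begin{enumerate}
\item[(1)] Insert a tall plug of charge zero by Lemma~\ref{lem:replace}. The
four middle rows of its cylinder are flat, and they enclose no pentagon. So
over these rows the triangulation is a slab $y_0\le y\le y_0+16$ of $\A$,
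modulo the lattice
\[
\Gamma=\langle(48,0,0),\ (0,0,4\ell)\rangle .
\]
We choose the coordinates such that $y$ increases towards the cap, and such
that the two generators represent $\mu$ and $\lambda$.

\item[(2)] Let $T'$ be a half-infinite cylinder of squares of circumference
$\ell$, closed by a cap, with $12|n|$ plugs of equal charge $\pm2$ inserted
along it. Beyond all plugs, choose an annulus of four rows of flat squares.
The part of $\X_{12}(T')$ over this annulus and the disc that it encloses is
a solid torus~$W$.

\item[(3)] Identify the part of $W$ over the annulus with a quotient of a
slab of $\A$. This time let the fibers run in the $x$-direction and the rows
in the $z$-direction, with $y$ again increasing towards the cap. Once around
the annulus the height changes by $\pm48|n|$. For the appropriate sign of the
charges, the lattice is therefore
\[
\Gamma'=\langle(48,0,0),\ (48n,0,4\ell)\rangle .
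\]
The first generator is a fiber. The second is the meridian of $W$, since it
goes once around the annulus and is a closed loop already in $\X(T')$.

\item[(4)] We have $\Gamma'=\Gamma$. After a translation by a multiple of $4$
in $y$, the two slabs overlap in a slab of thickness at least~$12$. Discard
the solid torus on the cap side of this overlap in (1), and glue in $W$ by
Lemma~\ref{lem:glue}. The new meridian is $(48n,0,4\ell)=\lambda+n\mu$.
\end{enumerate}
\end{construction}

\section{TCP triangulations with prescribed topology}

\subsection{From braids to grid braids}

Let $F_N$ be the quotient of $\R^2$ by the group generated by
\[
(x,y)\mapsto(x,y+4N)\qquad\text{and}\qquad(x,y)\mapsto(x+4N,\pm y).
\]
This is a torus or a Klein bottle, according to the sign. Both maps preserve
the sites and the crystal. A \emph{line} in $F_N$ is a closed geodesic
parallel to the $x$-axis or the $y$-axis. All lines are two-sided, except for
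two lines in the Klein bottle.

A \emph{grid braid} is a closed braid given by a cyclic sequence of
\emph{moves} of a finite set of sites, whose pairwise distances are at least
$200$. In each move one point travels along a line to another site. We
require that the $200$-neighborhood of this line is an embedded annulus that
contains none of the other points.

\begin{proposition}\label{prop:grid}
Every closed braid over the torus or the Klein bottle is isotopic to a grid
braid over $F_N$, for all sufficiently large $N$. The number of moves can be
taken independent of~$N$, and each move has length $O(N)$.
\end{proposition}

\begin{proof}
View the braid as a loop of unordered configurations in $F_1$. Sample it so
finely that the steps are much shorter than the injectivity radius and the
distances between the strands. Perturb the samples such that no two of all
the sampled points lie on a common line, and none lies on a one-sided line.

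Pass from each sample to the next by moving the points one at a time, first
in the $x$-direction and then in the $y$-direction. The resulting loop is
homotopic to the given one. Each line that is used is two-sided, and it
misses the points that are at rest. Now scale by $N$ and round the sampled
points to sites. The clearances grow linearly in $N$, while the rounding
errors are bounded.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Let $M$ be a closed $3$-manifold, and let $J\subset M$ be a link, possibly
empty. Then $M$ has a triangulation with the following properties.
\begin{enumerate}
\item[\rm(i)] Every edge has degree five or six, and no triangle has two edges
of degree six.
\item[\rm(ii)] Every vertex is of type $Z_{12}$, $Z_{14}$ or $Z_{15}$.
\item[\rm(iii)] The link $J$ is a union of components of the major skeleton.
\end{enumerate}
\end{theorem}

\subsection{Proof of the main theorem}

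\paragraph{Step 1: The raw triangulation.}
Take the closed braid $K\sqcup J'$ of Lemma~\ref{lem:braid}, and represent it
as a grid braid over $F_N$ by Proposition~\ref{prop:grid}. Let
$4b_1,\dots,4b_m$ be the displacements in its moves. Let $H\ge12$ be a
multiple of~$6$ with $H\ge\sum_i(6|b_i|+12)$. For large $N$ the crystal
descends to a good triangulation of $F_N\times(\R/4H\Z)$.

\paragraph{Step 2: Braiding.}
Assign disjoint $z$-intervals of lengths $4(6|b_i|+10)$ to the moves, in
their cyclic order. Within the $i$-th interval, place a crystal tube as in
Construction~\ref{con:slide}, centered on the line of the $i$-th move. It has
half-width $74$, so it is embedded, and it has distance more than $100$ from
the chains over the resting points. Perform the slide with $b=b_i$.

The result is a good triangulation of the same manifold. Start on the chains
over the initial configuration and follow them upwards. In the $i$-th
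interval one of them runs through the corridor, where the shear carries it
along its line by $4b_i$. The others stay vertical. So these chains close up
to a braid that is isotopic to $K\sqcup J'$.

\paragraph{Step 3: Surgery.}
Along each of these chains, follow the concentric cross section of
$14\times14$ squares of the crystal. Its half-width $28$ is smaller than the
half-width $34$ of the corridors. Hence we obtain disjoint embedded
neighborhoods of the components of the braid, and all of them are locally
copies of $\A$.

All changes of crystal coordinates along the way have the form
\[
(x,y,z)\mapsto(x+4i,\ \pm y+4j,\ z+4k),\qquad i,j,k\in\Z.
\]
Their composition around a component with $q$ strands preserves the chain,
and it shifts $z$ by $4qH$. For a component of $K$ it also preserves the
orientation, so it is a vertical translation. The neighborhood of such a
component is therefore a crystal tube of length~$qH$.

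Every integral surgery slope has the form $\lambda+n\mu$. So
Construction~\ref{con:surgery} performs the required surgeries on all
components of $K$, and it yields a good triangulation of a manifold
homeomorphic to $M$. The neighborhoods of the chains that form $J'$ are not
changed, so these chains are components of the major skeleton. Transport the
triangulation by the homeomorphism onto $(M,J)$.\qed

\section{Consequences}\label{sec:consequences}

\subsection{Edge degrees and vertex links}

\begin{corollary}
Every closed $3$-manifold has a triangulation with edge degrees in $\{5,6\}$
and with at most three types of vertex links.
\end{corollary}

Neither the number of degrees nor the largest degree can be lowered. By
Euler's formula for a vertex link, every triangulation has an edge of degree
at most five. If all degrees are at most five, then the fundamental group is
finite (see \cite{Trout}).

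\subsection{Fullerene foams}

A \emph{fullerene} is a simple $3$-polytope whose facets are pentagons and
hexagons. The three smallest ones, $C_{20}$, $C_{24}$ and $C_{26}$, are dual
to the vertex links $Z_{12}$, $Z_{14}$ and $Z_{15}$. Passing to the dual cell
decomposition gives the following.

\begin{corollary}
Every closed $3$-manifold has a face-to-face tiling by combinatorial copies
of $C_{20}$, $C_{24}$ and $C_{26}$, with three cells around each edge and four
at each vertex.
\end{corollary}

\subsection{Frequencies of the vertex types}

\begin{corollary}
Every closed $3$-manifold has an infinite sequence of TCP triangulations in
which the proportions of $Z_{12}$ and $Z_{14}$ tend to $1/4$ and $3/4$, as in
the A15 crystal.
\end{corollary}

\begin{proof}
Let $N\to\infty$ with $H=\Theta(N)$. The raw triangulation has
$8N^2H=\Theta(N^3)$ vertices, in these proportions. The number of slides and
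surgeries is fixed. So are the surgery coefficients, because $\lambda$ is the
push-off of the braid in the $x$-direction. Each slide or surgery thus
removes and creates $O(N^2)$ vertices.
\end{proof}

\section{Further directions}

Our construction needs the type $Z_{15}$ in the caps and in the helices. We
do not know which closed $3$-manifolds can be triangulated with $Z_{12}$ and
$Z_{14}$ alone. Also, our triangulations are combinatorial objects, and we
make no claim about realizing their duals as equilibrium foams in a given
metric.

The direct analogue in dimension four is false. For a closed combinatorial
$4$-manifold the Dehn--Sommerville equations give $\chi=f_0-f_2/2+f_4$. If
every triangle lies in at least five facets, then $f_4\ge f_2/2$, and so
$f_0\le\chi$; compare \cite{KPP}. This already excludes~$S^4$. It would be
interesting to find a smallest set of triangle degrees that suffices for all
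closed PL $4$-manifolds.

\end{document}
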